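\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\usepackage[capitalise,noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Prob}{\operatorname{Pr}}
\newcommand{\hecke}{\mathcal{H}}
\newcommand{\types}{\mathcal{T}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\len}{\operatorname{len}}

\title{Positive bases and 2-Segal spaces}
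\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A fusion ring, or more generally a finite-dimensional algebra with a positive basis whose elements have weak inverses, is the Hall algebra of a 2-Segal space exactly when it is the Hecke algebra of a finite permutation group.
We also determine the type $A$ flag varieties whose Schubert calculus comes from a 2-Segal space, and show that the Hopf algebra of affine Schur functions is not the incidence coalgebra of any decomposition space.
\end{abstract}
\maketitle

\section{Introduction}
The 2-Segal spaces of \cite{DK}, also called decomposition spaces \cite{GKT1}, are a common source for associative products defined by counting.
Under a finiteness hypothesis, a 2-Segal space $X$ has a \emph{Hall algebra}, with a basis indexed by the components of $X_1$.
The structure constant $N_{ab}^c$ is the number of triangles with short edges $a,b$ and long edge $c$, measured by homotopy cardinality.
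The same numbers are the section coefficients of the incidence coalgebra of $X$.
By work of Garner--Kock--Weber \cite{GKW}, taken further by Hackney \cite{Hackney}, a 2-Segal set may also be regarded as a unary operadic category satisfying the blow-up axiom, and then $N_{ab}^c$ counts the maps $c\to b$ with fiber $a$.

Such a space thus yields an algebra with a \emph{positive basis}, meaning one with nonnegative structure constants.
Classical Hall algebras, incidence algebras, and many combinatorial Hopf algebras are obtained in this way.
So is the following family \cite[\S2.6, \S8.2]{DK}.

\begin{theorem}[Dyckerhoff--Kapranov]\label{thm dk}
If a finite group $G$ acts on a finite set $\Omega$, then the action groupoids $\Omega^{n+1}/\!/G$ form a 2-Segal space whose Hall algebra is the Hecke algebra $\hecke(G,\Omega)$.
\end{theorem}

\noindent Which positive bases come from 2-Segal spaces?
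It has been suggested that all combinatorial coalgebras and Hopf algebras with nonnegative section coefficients do; see the introduction of \cite{Forero}.
For 2-Segal \emph{sets} there are small counterexamples \cite{CMS}.
These leave the question open for spaces, since a given cardinality is shared by infinitely many homotopy types, and we know of no earlier obstruction in that generality.

Our main result is a converse to \cref{thm dk}.
Throughout, we allow basis elements to be rescaled by positive real numbers, so that the choice of normalization for Hall algebras plays no role.

\begin{theorem}[\cref{sec groupoidal,sec random,sec group}]\label{intro main}
Let $A$ be an algebra with a finite positive basis containing $1$.
Suppose that for each basis element $a$ there is a basis element $b$ such that $1$ occurs in $ab$.
Then $A$ is the Hall algebra of a 2-Segal space if and only if it is the Hecke algebra of a finite transitive permutation group.
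\end{theorem}

The hypothesis holds for all fusion rings, table algebras, and Bose--Mesner algebras.
No group action or duality is assumed on the 2-Segal space: the group is constructed in the proof.
We actually prove a version with several objects, which also applies to graded algebras.
Here are three consequences, from \cref{sec fusion}.
\begin{itemize}
\item The Kronecker coefficients of $S_n$ come from a 2-Segal space if and only if $n\leq 3$.
\item The quantum Littlewood--Richardson coefficients of $\Gr(k,n)$ do not come from a 2-Segal space when $2\leq k\leq n-2$ and $n\geq 5$.
\item For $n\geq 3$ and real $q>1$, the Iwahori--Hecke algebra $H_q(S_n)$ with its standard basis comes from a 2-Segal space if and only if $q$ is a prime power.
\end{itemize}
In the discrete case we can identify the simplicial object itself.

\begin{theorem}[\cref{sec sets}]\label{intro sets}
Let $X$ be a finite 2-Segal set in which every edge is the first edge of a triangle with degenerate long edge.
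Then $X$ is the nerve of a groupoid.
\end{theorem}

At the other extreme are the connected graded algebras, in which nothing of positive degree has an inverse.
The dual coalgebras are the ones most often met in combinatorics.

\begin{theorem}[\cref{sec schubert}]\label{intro schubert}
The cohomology ring of a partial flag variety $\Fl(d_1,\dots,d_r;n)$, with its Schubert basis, is the Hall algebra of a 2-Segal space if and only if the variety is a Grassmannian or $\Fl(1,n-1;n)$.
For $k\geq 2$, the ring of $k$-Schur functions, with its $k$-Schur basis, is not the Hall algebra of a 2-Segal space.
\end{theorem}

The graded dual of the last ring is the Hopf algebra of affine Schur functions, a standard combinatorial Hopf algebra whose product and coproduct both have nonnegative integer coefficients.
The expectation mentioned above is therefore false.

All of our obstructions use one observation.
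An $n$-simplex of $X$ assigns a basis element to every diagonal of an $(n+1)$-gon, including diagonals which cross.
The algebra only predicts how noncrossing diagonals are distributed, and the space shows that these predictions have a common refinement.
For \cref{intro main} we pass to a random simplex with infinitely many vertices, and identify two vertices when the edge between them is the unit.
Finitely many vertices remain, and the 2-Segal condition forces the resulting colored graph to have many symmetries.

\begin{remark}[Context]
A 2-Segal set with a prescribed Hall algebra amounts to a counting rule for the structure constants, together with a bijective proof of associativity that satisfies the pentagon equation.
The Littlewood--Richardson coefficients have such a rule, by crystals or by the octahedron recurrence \cite{KTW,HK}.
Our results exclude a rule of this kind for the Schubert and Kronecker coefficients; they do not exclude a counting rule without coherent associativity.

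Several ideas below have antecedents.
The refinement problem above is a marginal problem of the sort studied under the name of contextuality \cite{AbBr}, and \cref{lem frequencies} is a second-moment version of Kingman's paintbox argument \cite{Kingman}.
Groups were already known to arise from set-theoretic solutions of the pentagon equation \cite{KS}.
\Cref{intro main} is akin to the theorem of Etingof and Penneys \cite{EP} that weak duals are duals in semisimple braided categories of moderate growth, with positivity here in place of a braiding.
Finally, the obstruction for flag varieties was suggested by Sottile's counterexample to the Shapiro conjecture for flags \cite{Sottile}.
\end{remark}

\subsection*{Outline}
\Cref{sec hall} fixes our conventions for Hall algebras, and \cref{sec weightings} extracts the numerical data from a 2-Segal space on which everything else depends.
The general form of \cref{intro main} is stated in \cref{sec groupoidal} and proved in \cref{sec random,sec group}.
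We apply it to fusion rings in \cref{sec fusion}, and to 2-Segal sets and operadic categories in \cref{sec sets}.
\Cref{sec schubert}, on Schubert bases, can be read directly after \cref{sec weightings}; the two constructions it needs are in \cref{app realizations}.

\subsection*{Notation}
Spaces are $\infty$-groupoids, and pullbacks are homotopy pullbacks.
We evaluate a simplicial space $X$ on any nonempty finite linear order $S$, writing $X_S$, and we name the faces of a simplex by their vertices.
For example, the edges $01$, $12$, $02$ of $\sigma\in X_2$ are $d_2\sigma$, $d_0\sigma$, $d_1\sigma$.
Given $i<j$ in a linear order $S$, we put
\[
S^\inn=\{s\in S\mid i\leq s\leq j\},\qquad S^\out=\{s\in S\mid s\leq i \text{ or } s\geq j\}.
\]

\section{Based algebras and Hall algebras}\label{sec hall}

\begin{definition}
A \emph{based algebra} is an associative real algebra $A$ with a chosen basis $B$, such that $ab=\sum_c N_{ab}^c\,c$ with $N_{ab}^c\geq 0$ for all $a,b,c\in B$.
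\end{definition}

If $z$ is a nonnegative combination of basis elements, we write $c\prec z$, and call $c$ a \emph{constituent} of $z$, when the coefficient of $c$ is positive.
As there is no cancellation, the constituents of a product are the constituents of the products of constituents.
A \emph{rescaling} replaces each $a\in B$ by $t_aa$ with $t_a>0$, and so replaces $N_{ab}^c$ by $N_{ab}^ct_at_b/t_c$.
A \emph{based subalgebra} is a subalgebra spanned by part of $B$, and a \emph{based quotient} is the quotient by a two-sided ideal spanned by part of $B$.

A space $Y$ is \emph{$\pi$-finite} if it has finitely many components, each with finitely many nontrivial homotopy groups, all finite.
Its \emph{homotopy cardinality} is
\[
|Y|=\sum_{y\in\pi_0Y}\ \prod_{i\geq1}|\pi_i(Y,y)|^{(-1)^i},
\]
which is positive unless $Y$ is empty.
For a map $Y\to Z$ of $\pi$-finite spaces with $Z$ connected and fiber $F$, the long exact sequence gives $|Y|=|F|\,|Z|$.
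Hence, for $\pi$-finite spaces $Y',Y''$ over such a $Z$, the pullback is $\pi$-finite and
\begin{equation}\label{eq cardinality}
|Y'\times_ZY''|=|Y'|\,|Y''|\,/\,|Z|.
\end{equation}

\begin{definition}
A simplicial space $X$ is \emph{2-Segal} if
\[
X_S\to X_{S^\inn}\times_{X_{\{i,j\}}}X_{S^\out}
\]
is an equivalence for each finite linear order $S$ and each $i<j$ in $S$.
It is \emph{finitary} if every component $X_1(a)$ of $X_1$ is $\pi$-finite and, for all $a,b\in\pi_0X_1$, the space of triangles with edge $01$ in $a$ and edge $12$ in $b$ is $\pi$-finite.
\end{definition}

Let $X_2(a,b;c)$ be the part of the last space on which the edge $02$ lies in $c$.
The \emph{Hall algebra} of a finitary 2-Segal space has basis $\pi_0X_1$ and structure constants
\[
N_{ab}^c=|X_2(a,b;c)|\,/\,|X_1(c)|.
\]
We say that $X$ \emph{realizes} a based algebra $A$ if $A$ is isomorphic to a rescaling of this algebra.
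This is the meaning of ``is the Hall algebra of'' in the introduction.

\begin{remark}\label{rem coalgebra}
The incidence coalgebra of a locally finite decomposition space $X$ has comultiplication $c\mapsto\sum N_{ab}^c\,a\otimes b$, with the same coefficients \cite[\S7]{GKT2}.
Suppose that $A$ is a graded based algebra of finite type, and that its graded dual, with the dual basis, is such a coalgebra.
Then $X$ is finitary and realizes $A$.
So our negative results about graded algebras are also results about coalgebras.
\end{remark}

Let a finite group $G$ act on a nonempty finite set $\Omega$.
The \emph{Hecke algebra} $\hecke(G,\Omega)$ has the orbits of $G$ on $\Omega\times\Omega$ as its basis, and its structure constants are the integers
\[
p_{ab}^c=\#\{y\mid (x,y)\in a,\ (y,z)\in b\},\qquad\text{for any }(x,z)\in c.
\]
We write $a^*$ for the transpose of the orbit $a$.
The \emph{valency} $k_a$ is the number of $y$ with $(x,y)\in a$, for any $x$ such that there is at least one.

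\section{Weightings}\label{sec weightings}

Let $A$ be a based algebra, and let $S$ be a finite linear order with at least two elements.
An \emph{array} on $S$ is a family $\lambda=(\lambda_{ij})$ of basis elements, indexed by the pairs $i<j$ in $S$.
Its \emph{spine} is the list of entries indexed by consecutive elements, and its \emph{long edge} is the entry indexed by the first and last elements.

\begin{definition}
A \emph{weighting} of $A$ assigns a real number $\omega(\lambda)\geq 0$ to each array, invariantly under isomorphisms of linear orders, so that the following hold.
\begin{enumerate}[label=(W\arabic*), ref=W\arabic*]
\item Arrays on $\{0,1\}$ have weight $1$, and an array on $\{0,1,2\}$ with spine $(a,b)$ and long edge $c$ has weight $N_{ab}^c$.\label{W low}
\item Let $i<j$ in $S$, and let $\lambda'$, $\lambda''$ be arrays on $S^\inn$, $S^\out$ with $\lambda'_{ij}=\lambda''_{ij}$. Then
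\[
\sum_\lambda\omega(\lambda)=\omega(\lambda')\,\omega(\lambda''),
\]
where $\lambda$ runs over the arrays on $S$ extending both $\lambda'$ and $\lambda''$.\label{W glue}
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem support}
Let $\omega$ be a weighting of $A$.
\begin{enumerate}[label=(\alph*)]
\item If $\omega(\lambda)>0$, then every restriction of $\lambda$ has positive weight.
In particular $\lambda_{il}\prec\lambda_{ij}\lambda_{jl}$ for $i<j<l$, and each entry $\lambda_{ij}$ is a constituent of the product of the spine entries between $i$ and $j$.
\item If $c\prec a_1\cdots a_n$, then some array of positive weight has spine $(a_1,\dots,a_n)$ and long edge $c$.
\item All rescalings, based subalgebras, and based quotients of $A$ admit weightings.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), it suffices to delete one element $m$ from $S$.
If $m$ is neither first nor last, then $S\setminus\{m\}=S^\out$ for the two neighbors $i<j$ of $m$.
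Otherwise $S\setminus\{m\}=S^\inn$ for its own endpoints $i<j$.
In both cases \eqref{W glue} applies.

For (b), with $n\geq2$, choose $b\prec a_1\cdots a_{n-1}$ such that $c\prec ba_n$.
Now use induction and \eqref{W glue} with $(i,j)=(0,n-1)$.

For a rescaling, multiply $\omega(\lambda)$ by the scalars $t_a$ of the spine entries and divide by that of the long edge.
The scalar of $\lambda_{ij}$ cancels on the right of \eqref{W glue}.
For a subalgebra or quotient, restrict $\omega$ to arrays in the smaller basis.
No nonzero terms are lost from \eqref{W glue}.
Indeed, by (a), an array of positive weight lies in a based subalgebra if its spine does, and has no entry in a based ideal if its long edge is not in that ideal.
\end{proof}

\begin{proposition}\label{prop hall weighting}
A based algebra which is realized by a 2-Segal space admits a weighting.
\end{proposition}
\begin{proof}
By \cref{lem support}(c) we may assume that $A$ is the Hall algebra of a finitary 2-Segal space $X$.
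For an array $\lambda$ on $S$, let $X(\lambda)\subset X_S$ consist of the simplices whose edge $ij$ lies in the component $\lambda_{ij}$ for all $i<j$.
Induction on $n$, using the 2-Segal condition for $(i,j)=(0,n-1)$, shows that the $n$-simplices with a given spine form a $\pi$-finite space.
So $X(\lambda)$ is $\pi$-finite.
Put $\omega(\lambda)=|X(\lambda)|/|X_1(c)|$, where $c$ is the long edge of $\lambda$.
Then \eqref{W low} holds by definition.
In the situation of \eqref{W glue}, with $b=\lambda'_{ij}$, the 2-Segal condition gives
\[
\coprod_\lambda X(\lambda)\simeq X(\lambda')\times_{X_1(b)}X(\lambda'').
\]
Apply \eqref{eq cardinality} and divide by $|X_1(c)|$.
\end{proof}

\section{Groupoidal algebras}\label{sec groupoidal}

We now introduce the many-object form of the hypothesis in \cref{intro main}.

\begin{definition}
A based algebra $A$ with finite basis $B$ is \emph{groupoidal} if there is a nonempty set $O$ of \emph{objects}, and a partition of $B$ into nonempty sets $B(u,v)$ for $u,v\in O$, with the following properties.
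\begin{enumerate}[label=(G\arabic*), ref=G\arabic*]
\item There are $e_u\in B(u,u)$ whose sum is a unit for $A$, and $e_ua=a=ae_v$ for all $a\in B(u,v)$.\label{G unit}
\item For each $a\in B(u,v)$ there is $b\in B$ with $e_u\prec ab$.\label{G inverse}
\end{enumerate}
\end{definition}

By \eqref{G unit} and positivity, the product of $a\in B(u,v)$ and $b\in B(v',w)$ vanishes unless $v=v'$.
In that case we call $a,b$ \emph{composable}, and the constituents of $ab$ lie in $B(u,w)$.
A \emph{dimension function} is a function $d\colon B\to\RR_{>0}$ such that $d(a)d(b)=\sum_cN_{ab}^c\,d(c)$ for composable $a,b$.
Given one, put
\[
\bar N_{ab}^c=N_{ab}^c\,\frac{d(c)}{d(a)d(b)},\qquad\text{so that }\sum_c\bar N_{ab}^c=1\text{ for composable }a,b.
\]
The next lemma is the usual Perron--Frobenius argument for fusion rings \cite[\S3.3]{EGNO}.

\begin{lemma}\label{lem perron}
A groupoidal algebra has a dimension function, and the numbers $\bar N_{ab}^c$ do not depend on its choice.
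Further, there is $\pi\colon B\to\RR_{>0}$ which is a probability distribution on each $B(u,v)$ and satisfies
\begin{equation}\label{eq invariant}
\sum_{b\in B(v,w)}\pi(b)\bar N_{ab}^c=\pi(c)\qquad\text{for all }a\in B(u,v),\ c\in B(u,w).
\end{equation}
\end{lemma}
\begin{proof}
Let $s$ be the sum of all basis elements.
Given basis elements $a,c\in e_uA$, choose $b$ with $e_u\prec ab$.
Then $c\prec a(bc)$, so $c\prec as$.
Thus right multiplication by $s$ on $e_uA$ has a strictly positive matrix.
By Perron's theorem it has a strictly positive eigenvector $\rho_u$, and every nonnegative eigenvector is a multiple of $\rho_u$.
For $a\in B(u,v)$, the element $a\rho_v$ is a nonnegative eigenvector, and it is nonzero since $e_v\prec\rho_v$.
So $a\rho_v=d(a)\rho_u$ for some $d(a)>0$, and associativity shows that $d$ is a dimension function.

Let $d'$ be another, extended linearly to $A$.
Fix an object $w$ and put $g(u)=d'(\rho_ue_w)$.
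Applying $d'$ to $a\rho_ve_w=d(a)\rho_ue_w$ gives $d'(a)=d(a)g(u)/g(v)$.
The factors $g$ cancel in $\bar N$.

Finally, write $\rho_ue_w/d(\rho_ue_w)=\sum_{c\in B(u,w)}\pi(c)\,c/d(c)$ and call this element $\pi_{uw}$.
Then $\pi$ is a probability distribution on $B(u,w)$.
For $a\in B(u,v)$, the element $a\pi_{vw}/d(a)$ is a multiple of $\pi_{uw}$, and $d$ takes the value $1$ on both.
So they are equal, which is \eqref{eq invariant}.
\end{proof}

In particular, $\bar N$ is unchanged by rescaling.
The algebra $\hecke(G,\Omega)$ is groupoidal, its objects being the orbits of $G$ on $\Omega$, and the valency is a dimension function.
So the parameters of the action can be read off from any rescaling:
\begin{equation}\label{eq parameters}
k_a=1/\bar N_{a^*a}^{e_v}\quad\text{for }a\in B(u,v),\qquad\qquad p_{ab}^c=\bar N_{ab}^c\,k_ak_b/k_c.
\end{equation}

The following notion will let us treat graded algebras as well.

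\begin{definition}
An \emph{unrolling} of a groupoidal algebra $A$ in a based algebra $H$ consists of
\begin{itemize}
\item a sequence $u_0,u_1,\dots$ of objects of $A$, in which each object occurs infinitely often, and
\item for each $i<j$, an injection $\varphi_{ij}$ from $B(u_i,u_j)$ to the basis of $H$,
\end{itemize}
such that $\varphi_{ij}(a)\varphi_{jl}(b)=\sum_cN_{ab}^c\,\varphi_{il}(c)$ for all $i<j<l$, $a\in B(u_i,u_j)$, and $b\in B(u_j,u_l)$.
\end{definition}

Every groupoidal algebra can be unrolled in itself, taking the $\varphi_{ij}$ to be inclusions.

\begin{theorem}\label{thm main}
The following are equivalent for a groupoidal algebra $A$.
\begin{enumerate}[label=(\roman*)]
\item $A$ is realized by a 2-Segal space.
\item $A$ admits a weighting.
\item $A$ can be unrolled in a based algebra which admits a weighting.
\item $A$ is a rescaling of $\hecke(G,\Omega)$ for a finite group $G$ and a finite $G$-set $\Omega$.
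\end{enumerate}
\end{theorem}

We already know that (iv)$\Rightarrow$(i)$\Rightarrow$(ii)$\Rightarrow$(iii), by \cref{thm dk,prop hall weighting}.
The next two sections prove (iii)$\Rightarrow$(iv).
\Cref{intro main} is the case of one object.

\section{A random simplex}\label{sec random}

In this section and the next, fix a groupoidal algebra $A$, an unrolling $(u_i,\varphi_{ij})$ in $H$, and a weighting $\omega$ of $H$.
Let $d$, $\bar N$, $\pi$ be as in \cref{lem perron}.
An array in $A$ on a subset of $\NN$ is always required to have $\lambda_{ij}\in B(u_i,u_j)$.
Applying the $\varphi_{ij}$ turns it into an array $\varphi\lambda$ in $H$.

\begin{proposition}\label{prop random}
There is a random array $\lambda$ on $\NN$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For $i<j<l$, and $a,b,c$ in the appropriate sets,
\[
\Prob(\lambda_{ij}=a,\ \lambda_{jl}=b,\ \lambda_{il}=c)=\pi(a)\pi(b)\bar N_{ab}^c.
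\]
In particular, $\lambda_{ij}$ and $\lambda_{jl}$ are independent, with distribution $\pi$.
\item For $i<j$, the restrictions of $\lambda$ to $\NN^\inn$ and $\NN^\out$ are conditionally independent given $\lambda_{ij}$.
\item Almost surely, every finite restriction $\mu$ of $\lambda$ has $\omega(\varphi\mu)>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
For an array $\mu$ on a finite set $S\subset\NN$, with spine $(a_1,\dots,a_n)$ and long edge $c$, put
\[
P_S(\mu)=\omega(\varphi\mu)\,d(c)\prod_{r=1}^n\frac{\pi(a_r)}{d(a_r)}.
\]
This is $\pi(c)$ when $n=1$, and $\pi(a_1)\pi(a_2)\bar N_{a_1a_2}^c$ when $n=2$.
By \cref{lem support}(a), an array of positive weight in $H$ whose spine comes from $A$ is itself of the form $\varphi\mu$.
So \eqref{W glue} gives
\begin{equation}\label{eq markov}
\sum_\mu P_S(\mu)=\frac{P_{S^\inn}(\mu')\,P_{S^\out}(\mu'')}{\pi(\mu'_{ij})},
\end{equation}
where $\mu$ runs over the common extensions of a compatible pair $\mu',\mu''$.

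We claim that the measures $P_S$ are compatible with restriction.
When $S$ has three elements, this follows from $\sum_c\bar N_{ab}^c=1$ and \eqref{eq invariant}.
In general, consider deleting one element $m$ from $S$.
If $m$ is neither first nor last, apply \eqref{eq markov} to its neighbors $i<j$.
Then $S^\inn$ has three elements, so the sum of $P_{S^\inn}(\mu')$ over all $\mu'$ with a given entry $\mu'_{ij}$ is $\pi(\mu'_{ij})$.
Hence the marginal of $P_S$ on $S^\out=S\setminus\{m\}$ is $P_{S^\out}$.
If $m$ is first or last, apply \eqref{eq markov} to the endpoints $i<j$ of $S\setminus\{m\}$.
Now $S^\out$ has three elements, and summing over $\mu''$ shows that the marginal on $S^\inn=S\setminus\{m\}$ is $P_{S^\inn}$.

It follows that each $P_S$ is a probability measure, and Kolmogorov's extension theorem supplies $\lambda$.
Properties (a) and (c) hold by construction.
Equation \eqref{eq markov} is (b) for each finite initial segment of $\NN$, which implies (b) for $\NN$.
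\end{proof}

After discarding a null set, we have $\lambda_{il}\prec\lambda_{ij}\lambda_{jl}$ for all $i<j<l$.
Let $\sim$ be the reflexive and symmetric relation on $\NN$ such that, for $i<j$,
\[
i\sim j\iff u_i=u_j\ \text{ and }\ \lambda_{ij}=e_{u_i}.
\]

\begin{lemma}\label{lem equivalence}
The relation $\sim$ is an equivalence relation.
For $i<j$, the entry $\lambda_{ij}$ depends only on the classes $[i]$ and $[j]$.
\end{lemma}
\begin{proof}
Let $i<j<l$.
By \eqref{G unit}, $i\sim j$ implies $\lambda_{il}=\lambda_{jl}$, and $j\sim l$ implies $\lambda_{ij}=\lambda_{il}$.
So any two of $i\sim j$, $j\sim l$, $i\sim l$ imply the third.
Now suppose $i<j$ and $i'<j'$, with $i\sim i'$ and $j\sim j'$.
We may assume $j\leq j'$, and then the same two implications give $\lambda_{ij}=\lambda_{ij'}=\lambda_{i'j'}$.
\end{proof}

Write $\Omega=\NN/{\sim}$.
It is the disjoint union of the sets $\Omega_u=\{[i]\mid u_i=u\}$.

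\begin{lemma}\label{lem frequencies}
For each object $u$, the number $D_u=1/\pi(e_u)$ is an integer, and $\Omega_u$ almost surely has $D_u$ elements.
Let $J$ be any infinite, nonrandom subset of $\{j\mid u_j=u\}$, and let $J_m$ consist of its first $m$ elements.
Then, almost surely,
\[
\lim_{m\to\infty}\frac{\#\{j\in J_m\mid [j]=x\}}{m}=\frac1{D_u}\qquad\text{for all }x\in\Omega_u.
\]
\end{lemma}
\begin{proof}
Fix $i$ with $u_i=u$.
For $j\in J$ with $j>i$, the event $\{i\sim j\}$ has probability $\pi(e_u)$.
These events are pairwise independent: for $i<j<l$,
\[
\Prob(i\sim j,\ i\sim l)=\Prob(\lambda_{ij}=e_u,\ \lambda_{jl}=e_u)=\pi(e_u)^2.
\]
The strong law of large numbers holds for pairwise independent, identically distributed, integrable variables \cite{Etemadi}.
So the class $[i]$ almost surely has limiting frequency $\pi(e_u)$ in $J$.
This holds simultaneously for all of the countably many $i$.
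Distinct classes are disjoint, so there are at most $1/\pi(e_u)$ of them in $\Omega_u$.
These finitely many classes cover $J$, so their frequencies add up to $1$.
\end{proof}

In particular every class is almost surely infinite.
We may therefore define a coloring
\[
\delta\colon\Omega\times\Omega\to B,\qquad \delta(x,y)=\lambda_{ij}\quad\text{for any }i<j\text{ with }[i]=x,\ [j]=y.
\]
It takes $\Omega_u\times\Omega_v$ to $B(u,v)$, and $\delta(x,y)=e_u$ if and only if $x=y\in\Omega_u$.

\section{Recovering the group}\label{sec group}

Let $G$ be the group of permutations of $\Omega$ which preserve $\delta$.
So far both $\Omega$ and $G$ are random.
Put $D=\sum_uD_u$, and let $\types$ be the finite set of isomorphism types of $D$-element sets with a $B$-coloring of ordered pairs and two marked points.
Write $\theta(x,y)\in\types$ for the type of $(\Omega,\delta,x,y)$.
Two pairs lie in the same $G$-orbit exactly when they have the same type.

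The idea of the next proof is that the type of an edge can be seen from either side of that edge, while the two sides are conditionally independent.

\begin{lemma}\label{lem types}
For each $i\in\NN$ there is a nonrandom function $f_i\colon\bigcup_vB(u_i,v)\to\types$ such that, almost surely,
\[
\theta([i],y)=f_i(\delta([i],y))\qquad\text{for all }y\in\Omega.
\]
\end{lemma}
\begin{proof}
Fix $i$ and an object $v$; we define $f_i$ on $B(u_i,v)$.
For $j>i$ with $u_j=v$, let $\Theta_j=\theta([i],[j])$.
The set $\NN^\out$ for the pair $i<j$ contains $i$, $j$, and infinitely many elements of every class.
So $\Theta_j$ is almost surely a function of the restriction of $\lambda$ to $\NN^\out$.

Call $j$ \emph{good} if $\NN^\inn=\{i,\dots,j\}$ meets $D$ classes and each ordered pair of these classes is represented by some $h<h'$ in $\NN^\inn$.
Let $\Theta'_j=\Theta_j$ if $j$ is good, and let $\Theta'_j$ be a symbol outside of $\types$ otherwise.
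Then $\Theta'_j$ is almost surely a function of the restriction of $\lambda$ to $\NN^\inn$.
Since the classes are infinite and finite in number, almost surely all large $j$ are good.
Thus $\varepsilon_j=\Prob(\Theta'_j\neq\Theta_j)$ tends to $0$.

By \cref{prop random}(b), for each $a\in B(u_i,v)$ we have
\begin{align*}
\Prob(\Theta_j=\Theta'_j\mid\lambda_{ij}=a)&=\sum_{\tau\in\types}\Prob(\Theta_j=\tau\mid\lambda_{ij}=a)\,\Prob(\Theta'_j=\tau\mid\lambda_{ij}=a)\\
&\leq\max_{\tau\in\types}\,\Prob(\Theta_j=\tau\mid\lambda_{ij}=a).
\end{align*}
Let $g_j(a)$ be a type at which the maximum is attained.
Averaging over $a$ gives $\Prob(\Theta_j\neq g_j(\lambda_{ij}))\leq\varepsilon_j$.
There are only finitely many functions $B(u_i,v)\to\types$, so $g_j$ is equal to a single function $g$ for all $j$ in some infinite nonrandom set $J$.

Consider the proportion of $j\in J_m$ for which $\Theta_j\neq g(\lambda_{ij})$.
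Its expectation tends to $0$ as $m\to\infty$.
By \cref{lem frequencies}, the proportion itself converges almost surely to
\[
\frac1{D_v}\,\#\{y\in\Omega_v\mid\theta([i],y)\neq g(\delta([i],y))\}.
\]
By bounded convergence this limit has expectation $0$, so it vanishes almost surely.
Take $f_i=g$ on $B(u_i,v)$.
\end{proof}

\begin{proposition}\label{prop orbits}
The isomorphism type of $(\Omega,\delta)$ is almost surely constant.
For this type, the sets $\delta^{-1}(a)$ with $a\in B$ are precisely the orbits of $G$ on $\Omega\times\Omega$.
\end{proposition}
\begin{proof}
The type of $(\Omega,\delta)$ is obtained from $f_0(e_{u_0})$ by forgetting the marked points, so it is constant.
Each $a\in B$ is the value of some $\lambda_{ij}$ with positive probability, so no set $\delta^{-1}(a)$ is empty.

Suppose $u_i=u_{i'}=u$.
The event $i\sim i'$ has positive probability, and on this event $f_i(e_u)=\theta([i],[i])=f_{i'}(e_u)$ almost surely.
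As the two outer terms are nonrandom, they are equal.
So $\theta(x,x)$ is the same for all $x\in\Omega_u$, that is, $G$ is transitive on $\Omega_u$.
By \cref{lem types}, the stabilizer of $x=[i]$ is transitive on $\{y\mid\delta(x,y)=a\}$ for each $a$.
Together these say that $G$ is transitive on $\delta^{-1}(a)$.
\end{proof}

\begin{proof}[Proof of \cref{thm main}]
It remains to prove (iii)$\Rightarrow$(iv).
\Cref{prop orbits} identifies $B$ with the basis of $\hecke(G,\Omega)$, and we compare structure constants.
Let $a\in B(u,v)$, $b\in B(v,w)$, and $c\in B(u,w)$.
The number
\[
r=\#\{z\in\Omega_w\mid\delta(y,z)=b,\ \delta(x,z)=c\}
\]
is the same for all $(x,y)\in\delta^{-1}(a)$.
Choose $i<j$ with $u_i=u$ and $u_j=v$, and let $J=\{l>j\mid u_l=w\}$.
The proportion of $l\in J_m$ for which $(\lambda_{ij},\lambda_{jl},\lambda_{il})=(a,b,c)$ has expectation $\pi(a)\pi(b)\bar N_{ab}^c$.
By \cref{lem frequencies} it converges almost surely, to $r/D_w$ if $\lambda_{ij}=a$ and to $0$ otherwise.
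Therefore $\pi(b)\bar N_{ab}^c=r/D_w$.
Summing over $c$ gives $\pi(b)=k_b/D_w$, so $\bar N_{ab}^c=r/k_b$.

For a fixed $x\in\Omega_u$, counting the pairs $(y,z)$ with $\delta(x,y)=a$, $\delta(y,z)=b$, and $\delta(x,z)=c$ in two ways gives $k_ar=k_cp_{ab}^c$.
Hence
\[
p_{ab}^c=\bar N_{ab}^c\,k_ak_b/k_c.
\]
These are the structure constants of $A$ in the rescaled basis $k_a\,a/d(a)$.
\end{proof}

The proof also tells us something about the weighting we started from.

\begin{corollary}\label{cor configurations}
Let $\omega$ be a weighting of a groupoidal algebra $A$.
Then $(G,\Omega)$ in \cref{thm main} can be chosen so that the array $(\delta(x_i,x_j))_{i<j}$ has positive weight for every sequence $x_0,\dots,x_n$ in $\Omega$ with $n\geq1$.
\end{corollary}
\begin{proof}
Unroll $A$ in itself.
Since all classes are infinite, there are $i_0<\dots<i_n$ with $[i_r]=x_r$.
Now use \cref{prop random}(c).
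\end{proof}

\section{Fusion rings and Iwahori--Hecke algebras}\label{sec fusion}

A \emph{fusion ring} $F$ has a finite basis containing $1$, nonnegative integer structure constants, and an anti-involution $a\mapsto a^*$ of the basis such that $N_{ab}^1$ is $1$ for $b=a^*$ and $0$ otherwise.
The Frobenius--Perron dimension is a dimension function, with $d_a=d_{a^*}\geq1$ \cite[\S3.1, \S3.3]{EGNO}.
Suppose that the basis of $F$ is graded by $\ZZ/m$, with every degree occupied.
Let $\tilde F$ be the groupoidal algebra with objects $\ZZ/m$, in which $B(u,v)$ is a copy of the set of basis elements of degree $v-u$, and composable elements multiply as in $F$.
For $m=1$ this is just $F$.

\begin{proposition}\label{prop integrality}
If $\tilde F$ can be unrolled in a based algebra which admits a weighting, then $N_{ab}^c\,d_ad_b/d_c$ is an integer for all basis elements $a,b,c$ of $F$.
\end{proposition}
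\begin{proof}
By \cref{thm main}, $\tilde F$ is a rescaled Hecke algebra.
We have $\bar N_{ab}^c=N_{ab}^cd_c/(d_ad_b)$, so \eqref{eq parameters} gives $k_a=d_a^2$ and $p_{ab}^c=N_{ab}^c\,d_ad_b/d_c$.
\end{proof}

Taking $b=a^*$ and $c=1$ shows that each $d_a^2$ is an integer.
This already excludes the Fibonacci ring $\ZZ[x]/(x^2-x-1)$.

\begin{corollary}\label{cor kronecker}
The representation ring of $S_n$, with its basis of irreducible characters, is realized by a 2-Segal space if and only if $n\leq3$.
\end{corollary}
\begin{proof}
Let $V$ be the standard representation, of dimension $n-1$.
For $n\geq4$, the irreducible representation indexed by $(n-2,2)$ has dimension $n(n-3)/2$ and occurs once in $V\otimes V$.
But $2(n-1)^2/(n(n-3))$ is not an integer, since $n$ is prime to $n-1$ and does not divide $2$.

For $n\leq2$ we have a group ring.
For $n=3$, let the symmetry group of the octahedron act on its six vertices.
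The orbits on pairs are equality, the antipodal relation $s$, and adjacency $t$.
They satisfy $s^2=1$, $st=ts=t$, and $t^2=4+4s+2t$.
So $1$, $s$, $t/2$ multiply as the trivial, sign, and standard characters of $S_3$.
\end{proof}

The quantum cohomology ring of the Grassmannian $\Gr(k,n)$ has a positive basis $q^e\sigma_\lambda$, where $e\geq0$ and $\lambda$ fits in a $k\times(n-k)$ rectangle.
It is graded, with $q$ in degree $n$.
We use two standard facts.
Setting $q=1$ gives a fusion ring; it is a Verlinde algebra \cite{Witten}, and the involution is described in \cite{Postnikov}.
Also, $\sigma_1\sigma_\lambda$ is the sum of the $\sigma_\mu$ obtained by adding a box within the rectangle, plus $q\sigma_\nu$ if a rim hook of size $n-1$ can be removed from $\lambda$ to leave $\nu$ \cite{Bertram}.

\begin{corollary}\label{cor quantum}
If $2\leq k\leq n-2$ and $n\geq5$, then the quantum cohomology ring of $\Gr(k,n)$ is not realized by any 2-Segal space.
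\end{corollary}
\begin{proof}
Let $F$ be the specialization at $q=1$, graded by $\ZZ/n$.
Choose $L\geq k(n-k)$ with $L\equiv1\pmod n$.
Let $u_i=i\bmod n$, and let $\varphi_{ij}(\sigma_\lambda)$ be the unique $q^e\sigma_\lambda$ of degree $(j-i)L$.
By homogeneity this is an unrolling of $\tilde F$ in the quantum cohomology ring.
So if the latter is realized, the conclusion of \cref{prop integrality} holds for $F$.

In $F$ we have $\sigma_1\sigma_{(n-k,1^{k-1})}=1+y$, where $y=\sigma_{(n-k,2,1^{k-2})}$.
Thus the second factor is $\sigma_1^*$, and $d_{\sigma_1}^2/d_y=1+1/d_y$ is an integer.
As $d_y\geq1$, this forces $d_y=1$ and $d_{\sigma_1}=\sqrt2$.
From $\sigma_1^2=\sigma_2+\sigma_{11}$ we see that $\sigma_2$ and $\sigma_{11}$ have dimension $1$.
Since $n\geq5$, either $n-k\geq3$ or $k\geq3$, so one of $\sigma_1\sigma_2$ and $\sigma_1\sigma_{11}$ has at least two constituents.
This gives $d_{\sigma_1}\geq2$, a contradiction.
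\end{proof}

For real $q\geq1$, the Iwahori--Hecke algebra $H_q(S_n)$ has a positive basis $T_w$, indexed by $w\in S_n$.
For a simple reflection $s$, the product $T_sT_w$ is $T_{sw}$ if $\len(sw)>\len(w)$, and is $qT_{sw}+(q-1)T_w$ otherwise.

\begin{corollary}\label{cor iwahori}
For $n\geq3$ and $q>1$, the algebra $H_q(S_n)$ is realized by a 2-Segal space if and only if $q$ is a prime power.
\end{corollary}
\begin{proof}
If $q$ is a prime power, then $H_q(S_n)$ is the Hecke algebra of $\mathrm{GL}_n(\mathbb F_q)$ acting on complete flags \cite{Iwahori}.
Conversely, if $H_q(S_n)$ is realized, then its based subalgebra $H_q(S_3)$ admits a weighting.
The coefficient of $1$ in $T_{w^{-1}}T_w$ is $q^{\len(w)}$, and $T_w\mapsto q^{\len(w)}$ is a dimension function.
By \cref{thm main} and \eqref{eq parameters}, we have $H_q(S_3)=\hecke(G,\Omega)$ with no rescaling.
In particular $q$ is a valency, hence an integer.

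The formulas for $T_sT_w$ now say that the coloring $\delta\colon\Omega\times\Omega\to S_3$ satisfies the axioms for the Weyl distance of a building \cite[Definition 5.1]{AB}.
Each panel contains $q+1\geq3$ chambers, so $\Omega$ is the set of flags of a projective plane of order $q$.
The group $G$ acts by collineations, and is transitive on ordered pairs of opposite flags.
Any two distinct points extend to such a pair, so $G$ is doubly transitive on points.
A finite projective plane with this property is Desarguesian by the Ostrom--Wagner theorem \cite{OW}, so $q$ is a prime power.
\end{proof}

\section{Finite 2-Segal sets and operadic categories}\label{sec sets}

Call a 2-Segal set \emph{finite} if $X_1$ and $X_2$ are finite.
We will use that 2-Segal sets are unital \cite{FGKPW}: a triangle whose edge $01$ is degenerate is $s_0$ of its edge $12$, and a triangle whose edge $12$ is degenerate is $s_1$ of its edge $01$.

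\begin{proof}[Proof of \cref{intro sets}]
Let $B(u,v)$ be the set of edges from $u$ to $v$, and let $e_u=s_0u$.
Unitality gives \eqref{G unit} for the Hall algebra, and the hypothesis is \eqref{G inverse}.
If $a,b$ are composable, choose $b'$ with a degenerate edge occurring in $bb'$.
Then $a\prec(ab)b'$, so $ab\neq0$.
It follows that the relation $B(u,v)\neq\varnothing$ is an equivalence relation on vertices.
Treating one class at a time, we may assume that the Hall algebra is groupoidal.
Take $(G,\Omega)$ as in \cref{cor configurations}, for the weighting which counts simplices of $X$.

Fix $a\in B(u,v)$, and let $T$ be the nonempty set of triangles with spine $(a,a^*)$ and long edge $e_u$.
For $t\in T$, let $\psi(t)$ be the unique 3-simplex with face $012$ equal to $t$ and face $023$ equal to $s_0a$.
We claim that the face $123$ of $\psi(t)$ does not depend on $t$.
Given $t,t'\in T$, there is a 4-simplex with faces $012=t$, $234=t'$, and $024=s_0e_u$.
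By unitality its face $023$ is $s_0a$, so its face $0123$ is $\psi(t)$.
Likewise its face $124$ is $s_1a^*$, so its face $1234$ depends only on $t'$.
Thus the face $123$ of $\psi(t)$ is determined by $t'$ alone, which proves the claim.
Call this face $\tau$.

Now suppose $\delta(x,y)=\delta(x,y')=a$.
By \cref{cor configurations}, some 3-simplex has the edges prescribed by the sequence $x,y,x,y'$.
By unitality it is one of the $\psi(t)$, so $\delta(y,y')$ is the long edge of $\tau$.
Taking $y'=y$ shows that this edge is $e_v$.
Hence $y=y'$ in every case, that is, $k_a=1$.
Moreover, the edge $13$ of $\psi(t)$ is degenerate, so its face $013$ is $s_1a$.
The faces $013$ and $123$ determine a 3-simplex, so $\psi$ is constant and $T$ has one element.

As all valencies are $1$, the product of composable edges has a single constituent, and we have just shown that $aa^*=e_u$.
If $ab=Nc$, then $a=a(bb^*)=N\,cb^*$.
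All coefficients are integers, so $N=1$.
Thus $X_2\to X_1\times_{X_0}X_1$ is a bijection, and the 2-Segal condition implies that $X$ is the nerve of a category.
Every arrow has an inverse on the same side, so this category is a groupoid.
\end{proof}

\begin{corollary}
A fusion ring is realized by a 2-Segal set if and only if it is a group ring.
In particular, the representation ring of a finite group is realized by a 2-Segal set if and only if the group is abelian. \qed
\end{corollary}

Comparing with \cref{cor kronecker} for $n=3$, we see that spaces realize more algebras than sets do.
Finiteness cannot be dropped from \cref{intro sets}: the crystal construction of \cref{app realizations}, applied to $\mathfrak{sl}_2$, gives an infinite counterexample.

Upper d\'ecalage is an equivalence from 2-Segal sets to unary operadic categories satisfying the blow-up axiom; see \cite[Remark 13]{GKW} and \cite[Theorem 7.1]{Hackney}.
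Under it, edges become objects, degenerate edges become the chosen local terminal objects, and a triangle $\sigma$ becomes a map $d_1\sigma\to d_0\sigma$ with fiber $d_2\sigma$.
So \cref{intro sets} may be restated as follows.

\begin{corollary}
Let $\mathcal C$ be a finite unary operadic category satisfying the blow-up axiom.
If every object is the fiber of a map whose domain is a chosen local terminal object, then $\mathcal C$ is the upper d\'ecalage of a groupoid. \qed
\end{corollary}

\section{Schubert bases}\label{sec schubert}

We turn to \cref{intro schubert}.
Here no limiting argument is needed, only the existence of a single array of positive weight.

\begin{lemma}\label{lem sliding}
Let $A$ be a commutative based algebra which admits a weighting.
Let $a_1,\dots,a_m$ be basis elements and $p\prec a_1\cdots a_m$.
Suppose that, for each $i$ and each constituent $r\neq p$ of $a_1\cdots a_m$, the elements $a_ip$ and $a_ir$ have no common constituent.
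Then $pr=0$ for every such $r$.
\end{lemma}
\begin{proof}
Suppose $pr\neq0$.
By \cref{lem support}(b), there are arrays of positive weight with spine $(a_1,\dots,a_m)$ and long edge $p$ or $r$, and there is one with spine $(p,r)$.
Two applications of \eqref{W glue} give an array $\lambda$ of positive weight on $\{0,\dots,2m\}$, with spine $(a_1,\dots,a_m,a_1,\dots,a_m)$, such that $\lambda_{0,m}=p$ and $\lambda_{m,2m}=r$.

By commutativity and \cref{lem support}(a), each $\lambda_{i,i+m}$ is a constituent of $a_1\cdots a_m$.
For $1\leq i\leq m$, the entry $\lambda_{i-1,i+m}$ is a constituent of both $\lambda_{i-1,i+m-1}\,a_i$ and $a_i\,\lambda_{i,i+m}$.
So $\lambda_{i-1,i+m-1}=p$ implies $\lambda_{i,i+m}=p$.
By induction $\lambda_{m,2m}=p$, which is false.
\end{proof}

Let $\Fl(d_1,\dots,d_r;n)$ be the variety of flags in $\mathbb C^n$ with dimensions $0<d_1<\dots<d_r<n$.
Its Schubert classes are represented by the Schubert polynomials of those $w\in S_n$ whose descents lie among the $d_i$.
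Schubert polynomials have nonnegative coefficients, and a product of them is a nonnegative combination of Schubert polynomials.
Discarding the terms not indexed by $S_n$ gives the product in cohomology.
See \cite{Manivel} for these and the other standard facts used below.

\begin{theorem}\label{thm flags}
The ring $H^*(\Fl(d_1,\dots,d_r;n))$, with its Schubert basis, is realized by a 2-Segal space if and only if $r=1$ or $(d_1,\dots,d_r)=(1,n-1)$.
In these cases it is realized by a 2-Segal set.
\end{theorem}
\begin{proof}
The realizations are given in \cref{app realizations}.
In every other case there are $d<d'$ among the $d_i$ with $(d,d')\neq(1,n-1)$, and $H^*(\Fl(d,d';n))$ is a based subalgebra.
Passing to the dual vector space if necessary, we may assume $d'\leq n-2$.
Put $m=d'-d+1\geq2$.
The flags lying between fixed subspaces of dimensions $d-1$ and $d'+2$ form a Schubert variety isomorphic to $\Fl(1,m;m+2)$.
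Schubert classes are dual to the homology classes of Schubert varieties, so restriction exhibits $H^*(\Fl(1,m;m+2))$ as a based quotient.
By \cref{prop hall weighting} and \cref{lem support}(c), it is enough to show that this last ring has no weighting.

Write $\mathsf e_j$ for the elementary symmetric polynomials.
Take the Schubert classes $a_1=x_1$ and $a_2=\mathsf e_{m-1}(x_1,\dots,x_m)$.
Monk's rule gives $a_1a_2=p+r$, where
\[
p=x_1x_2\cdots x_m,\qquad r=x_1^2\,\mathsf e_{m-2}(x_2,\dots,x_m)
\]
are the Schubert polynomials of the permutations $(2,3,\dots,m+1,1)$ and $(3,1,4,\dots,m+1,2)$.

The monomial $a_1p=x_1^2x_2\cdots x_m$ has weakly decreasing exponents, so it is a Schubert polynomial.
It is not a constituent of $a_1r$, because every monomial of $a_1r$ is divisible by $x_1^3$.
The product $a_2p$ is the Schur polynomial $s_{(2^{m-1},1)}(x_1,\dots,x_m)$, so it too is a Schubert polynomial.
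It contains the monomial $x_1x_2^2\cdots x_m^2$, so it is not a constituent of $a_2r$, which is divisible by $x_1^2$.
Thus the hypothesis of \cref{lem sliding} holds.

On the other hand, $pr=x_1^3x_2\cdots x_m\,\mathsf e_{m-2}(x_2,\dots,x_m)$ is a nonempty sum of monomials dividing $x_1^{m+1}x_2^m\cdots x_{m+1}$.
Such monomials are linearly independent in the cohomology of the complete flag variety of $\mathbb C^{m+2}$.
So $pr\neq0$, and there is no weighting.
\end{proof}

For $m=2$, the contradiction takes place on a single pentagon, with spine $(x_1,\,x_1+x_2,\,x_1,\,x_1+x_2)$.

The $k$-Schur functions $s_\kappa$ form a basis of the Hopf subalgebra $\ZZ[h_1,\dots,h_k]$ of the symmetric functions, indexed by the $(k+1)$-cores $\kappa$.
The product $h_1s_\kappa$ is the sum of the $s_{\kappa'}$ for which $\kappa'$ is obtained from $\kappa$ by adding all addable cells of one residue modulo $k+1$, there being at least one such cell \cite{LM}.
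Lam identified this basis with the Schubert basis in the homology of the affine Grassmannian of $\mathrm{SL}_{k+1}$, so that both product and coproduct have nonnegative integer coefficients \cite{Lam}.
The dual basis consists of the affine Schur functions.

\begin{theorem}\label{thm kschur}
For $k\geq2$, the ring of $k$-Schur functions is not realized by any 2-Segal space.
Hence the Hopf algebra of affine Schur functions, with that basis, is not the incidence coalgebra of a decomposition space.
\end{theorem}
\begin{proof}
Take $m=k$ and $a_1=\dots=a_k=h_1=s_{(1)}$ in \cref{lem sliding}.
The addable cells of a partition of size less than $k$ have distinct residues, so the constituents of $h_1^k$ are indexed by all partitions of $k$.
Let $p=s_{(k)}$.
The two addable cells of $(k)$ have contents $k$ and $-1$, hence the same residue, so $h_1p=s_{(k+1,1)}$.
These are also the only removable cells of $(k+1,1)$.
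So $s_{(k+1,1)}$ is not a constituent of $h_1s_\kappa$ for any other partition $\kappa$ of $k$.
A weighting would therefore force $s_{(k)}s_{(1^k)}=0$, which is impossible in a polynomial ring.
The second statement follows by \cref{rem coalgebra}.
\end{proof}

\begin{remark}
The basis is essential here, since a polynomial ring with its monomial basis is realized by the nerve of a monoid.
We have shown that a weighting is necessary for realizability in general, and sufficient for groupoidal algebras and for the rings of \cref{thm flags}.
We do not have a characterization of realizability for arbitrary based algebras.
\end{remark}

\appendix

\section{Two realizations by 2-Segal sets}\label{app realizations}

The first construction is a simplicial description of the monoidal category of crystals, and is essentially contained in \cite{HK}.

\begin{proposition}
The ring $H^*(\Gr(k,n))$ is realized by a 2-Segal set.
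\end{proposition}
\begin{proof}
For a partition $\lambda$ with at most $k$ rows, let $\mathcal B(\lambda)$ be the corresponding $\mathfrak{gl}_k$-crystal.
We use the following facts \cite{Kashiwara,HK}.
The tensor product of crystals is associative and distributes over disjoint unions.
Each connected component of a tensor product of the $\mathcal B(\lambda)$ is isomorphic to exactly one $\mathcal B(\nu)$, by a unique isomorphism, and the multiplicities in $\mathcal B(\lambda)\otimes\mathcal B(\mu)$ are the Littlewood--Richardson coefficients.
A crystal operator on a tensor product acts by the same operator on one factor, so the projection of a component to a block of consecutive factors lies in a single component.

Let $X_m$ be the set of tuples $(\lambda_1,\dots,\lambda_m;C)$ with $C$ a component of $\mathcal B(\lambda_1)\otimes\dots\otimes\mathcal B(\lambda_m)$.
For $i\leq j$, let $C_{ij}$ be the component of $\mathcal B(\lambda_{i+1})\otimes\dots\otimes\mathcal B(\lambda_j)$ containing the projection of $C$.
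Given $\alpha\colon[l]\to[m]$, the crystal $C_{\alpha(0)\alpha(l)}$ is a component of $C_{\alpha(0)\alpha(1)}\otimes\dots\otimes C_{\alpha(l-1)\alpha(l)}$.
Identifying each factor with some $\mathcal B(\nu)$ gives an element of $X_l$.
This is functorial in $\alpha$, as the identifications are unique.
To choose $C$ is to choose $C_{ij}$, and then a component of the tensor product in which that block is replaced by $C_{ij}$.
This is the 2-Segal condition.

The Hall algebra of $X$ is the ring of Schur polynomials in $k$ variables.
Every edge of a simplex is a partition contained in the long edge.
So the simplices whose long edge fits in the $k\times(n-k)$ rectangle form a 2-Segal subset, with Hall algebra $H^*(\Gr(k,n))$.
\end{proof}

\begin{lemma}\label{lem thin}
Let $A$ be a based algebra with $1\in B$.
If every coefficient in every product of basis elements is $0$ or $1$, then $A$ is realized by a 2-Segal set.
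\end{lemma}
\begin{proof}
Let $X_m$ be the set of families $(\lambda_{ij})_{0\leq i\leq j\leq m}$ in $B$ with $\lambda_{ii}=1$ and $\lambda_{il}\prec\lambda_{ij}\lambda_{jl}$ for all $i\leq j\leq l$.
This is a simplicial set.
Suppose $c\prec a_1\cdots a_m$.
As the coefficient is $1$, for each $i<j$ there is exactly one $b$ such that
\[
b\prec a_{i+1}\cdots a_j\quad\text{and}\quad c\prec a_1\cdots a_i\,b\,a_{j+1}\cdots a_m.
\]
A simplex with spine $(a_1,\dots,a_m)$ and long edge $c$ must have $\lambda_{ij}=b$.
Conversely, these choices define a simplex.
Indeed, for $i<j<l$, expand the product with brackets around $a_{i+1}\cdots a_j$, around $a_{j+1}\cdots a_l$, and around both together; uniqueness then gives $\lambda_{il}\prec\lambda_{ij}\lambda_{jl}$.

So $X_m$ is in bijection with the set of tuples $(a_1,\dots,a_m;c)$ such that $c\prec a_1\cdots a_m$.
In these terms the 2-Segal condition is the existence and uniqueness of $b$ above, and the Hall algebra is $A$.
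\end{proof}

\begin{proposition}
For $n\geq3$, the ring $H^*(\Fl(1,n-1;n))$ is realized by a 2-Segal set.
\end{proposition}
\begin{proof}
Let $\iota\colon Y\to\PP^{n-1}\times\PP^{n-1}$ be the inclusion of $Y=\Fl(1,n-1;n)$, a hypersurface of class $a+b$, where $a,b$ are the hyperplane classes.
Its Schubert varieties are its intersections with products of linear subspaces of codimensions $\alpha,\beta\in\{0,\dots,n-1\}$, determined by a fixed flag, with $\alpha+\beta\neq n-1$.
Write $[\alpha,\beta]$ for their classes, and interpret this symbol as $0$ if $\alpha\geq n$ or $\beta\geq n$.

If $\alpha+\beta\leq n-2$, the intersection is proper and $[\alpha,\beta]=a^\alpha b^\beta$; call these classes \emph{low}.
If $\alpha+\beta\geq n$, the product of subspaces lies in $Y$ and $\iota_*[\alpha,\beta]=a^\alpha b^\beta$; call these classes \emph{high}.
The high classes are those of codimension at least $n-1$, so $\iota_*$ is injective in that range.

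Consider a product of Schubert classes whose indices add up to $(\alpha,\beta)$.
If all factors are low, then the product is $[\alpha,\beta]$ when $\alpha+\beta\leq n-2$, and otherwise is $[\alpha+1,\beta]+[\alpha,\beta+1]$, as we see by applying $\iota_*$.
If exactly one factor is high, then the product is $[\alpha,\beta]$ by the projection formula.
If two factors are high, then it vanishes, since $\dim Y=2n-3$.
So \cref{lem thin} applies.
\end{proof}

\end{document}
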